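\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ul}{\underline{u}}
\newcommand{\ou}{\overline{u}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Perron approach to Hamilton-Jacobi equations with a sign-changing discount}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin, Yan and Zhao on the existence, multiplicity and boundedness of viscosity solutions of
\[
h(x,d_xu)+\lambda(x)u=c
\]
on a closed manifold, where $\lambda$ takes both signs. The subsolutions form a compact lattice. One solution is its greatest element. Another is obtained by maximizing among the subsolutions that touch its least element. The proof uses no semigroup, comparison principle or fixed point theorem, and $h$ need only be continuous, convex and coercive.
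\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected smooth Riemannian manifold, and $|\cdot|_x$ is the induced norm on $T_x^*M$. Given a continuous Hamiltonian $H:T^*M\times\R\to\R$, one asks for which constants $c$ the equation
\begin{equation}\label{HJ}\tag{HJ}
H(x,d_xu,u)=c,\qquad x\in M,
\end{equation}
has a viscosity solution, and how many it has. For Hamiltonians strictly increasing in $u$, uniqueness follows from the comparison principle of Crandall and Lions \cite{CL}, and solutions can be constructed by Ishii's version of Perron's method \cite{I}. For coercive Hamiltonians independent of $u$, exactly one value of $c$ is admissible \cite{LPV}. In the convex case the corresponding solutions are described by weak KAM theory \cite{F,FS}.

Without monotonicity in $u$, comparison fails. Wang, Wang and Yan \cite{WWY1,WWY2,WWY3} developed an implicit variational principle, together with backward and forward solution semigroups, for Hamiltonians depending on $u$. Jing, Mitake and Tran \cite{JMT} showed by PDE methods that, under general assumptions, some value of $c$ is admissible. Jin, Yan and Zhao \cite{JYZ} then studied the model
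\begin{equation}\label{model}
H(x,p,u)=h(x,p)+\lambda(x)u
\end{equation}
with $h$ Tonelli and $\lambda$ changing sign. They proved that the admissible values form a closed half-line, and that there are at least two solutions for every $c$ in its interior.

Their first solution is the large time limit of the backward semigroup, started at a strict subsolution. To reach the second, they take the limit of the forward semigroup and then that of the backward one. Ni and Wang \cite{NW} extended the theorem to continuous, convex and coercive $h$ by the same scheme. The later papers \cite{DNYZ,JYZ2,NYZ} also rely on these semigroups, and we know of no earlier proof of the multiplicity that avoids them.

This note gives a proof that stays within the stationary equation. We suppose that $h$ and $\lambda$ in \eqref{model} are continuous and satisfy:
\begin{enumerate}
\item[(A1)] (Convexity) $h(x,\cdot)$ is convex for each $x\in M$;
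\item[(A2)] (Coercivity) $h(x,p)\geqslant a|p|_x-b$ on $T^*M$, for some $a>0$ and $b\in\R$;
\item[(A3)] (Change of sign) $\lambda(x_1)>0>\lambda(x_2)$ for some $x_1,x_2\in M$.
\end{enumerate}
These conditions are implied by the hypotheses (H1)--(H3) of \cite{JYZ}. A convex coercive Hamiltonian grows at least linearly, so they also cover the setting of \cite{NW}.

\begin{theorem}[\cite{JYZ,NW}]\label{main}
Let $H$ be given by \eqref{model} and assume (A1)--(A3).
\begin{enumerate}
\item There is a unique $c(H)\in\R$ with the property that \eqref{HJ} is solvable exactly when $c\geqslant c(H)$. For $c>c(H)$ there are at least two solutions.
\item For each $c\geqslant c(H)$ there is $B=B(H,c)>0$ such that
\[
\|u\|_{W^{1,\infty}(M)}:=\esssup_{M}\big(|u|+|d_xu|_x\big)\leqslant B
\]
for every solution $u$ of \eqref{HJ}.
\end{enumerate}
\end{theorem}

The idea is as follows. There are a greatest subsolution $\ou$ and a least subsolution $\ul$, and $\ul<\ou$ everywhere if $c>c(H)$. Perron's argument shows that $\ou$ is a solution. Now let $u$ be maximal among the subsolutions that touch $\ul$, and suppose that $u$ fails the supersolution test at a point $y$. If $u$ touches $\ul$ at some other point, we can raise $u$ near $y$ and keep the contact. If $y$ is the only contact point, we can lower $\ul$ near $y$. Both are impossible, so $u$ is a second solution.

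This constrained maximization, with its two cases, is the new step. The other ingredients have precedents. Contact with a forward weak KAM solution is what distinguishes the second solution in \cite[Proposition 2.17]{JYZ}, following \cite{WWY3}, and our $\ul$ is the minimal forward solution of \cite{NW}. In \cite{JYZ} the contact is deduced from the semigroups, whereas here it is imposed as a constraint. The upward perturbation is that of \cite{I}. Maximizing subsolutions with a prescribed value at one point, and averaging with a locally strict subsolution, are familiar from the PDE theory of the Aubry set \cite{F,FS}. Our a priori bound combines the evaluation at $x_1,x_2$ in \cite[Lemma 2.4]{JYZ} with a stationary form of the Gronwall estimate in \cite[Section 3]{NW}.

Solutions and subsolutions are continuous and are meant in the viscosity sense. Section 2 contains the whole proof of Theorem \ref{main}. Section 3 illustrates the construction on the circle and comments on its scope.

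\section{Proof of the main result}

We first describe the set of subsolutions, then perturb a subsolution that is not a solution, and finally construct the two solutions.

\subsection{Subsolutions and the critical value}

Let $\Sub_c\subset C(M)$ be the set of subsolutions of \eqref{HJ}, with the uniform topology and the pointwise order. We need only two textbook facts about viscosity solutions; see \cite[Chapter II]{BCD} or \cite{F}.
\begin{enumerate}
\item[(F1)] A function $u\in C(M)$ belongs to $\Sub_c$ if and only if it is Lipschitz and
\begin{equation}\label{sub}
H(x,d_xu,u(x))\leqslant c
\end{equation}
almost everywhere.
\item[(F2)] $\Sub_c$ is closed under uniform convergence.
\end{enumerate}
Here (F1) is the usual statement for convex coercive Hamiltonians on $T^*M$, applied to $(x,p)\mapsto H(x,p,u(x))$. Neither fact involves monotonicity in $u$.

\begin{lemma}\label{paste}
Let $v\in\Sub_c$, and let $w$ be a Lipschitz function on $M$ satisfying \eqref{sub} almost everywhere in an open set $U$. If $w\leqslant v$ outside $U$, then $\max\{v,w\}\in\Sub_c$. If $w\geqslant v$ outside $U$, then $\min\{v,w\}\in\Sub_c$.
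\end{lemma}

\begin{proof}
In both cases the new function is Lipschitz, equals $v$ outside $U$, and equals $v$ or $w$ at each point of $U$. Two Lipschitz functions have the same differential almost everywhere on the set where they agree, so (F1) applies.
\end{proof}

The change of sign enters through the next estimate.

\begin{lemma}\label{bound}
If $\Sub_c\neq\emptyset$, then $c\geqslant-b$, and $\Sub_c$ is bounded in $W^{1,\infty}(M)$ and compact in $C(M)$.
\end{lemma}

\begin{proof}
Let $u\in\Sub_c$. By (F1) and (A2),
\begin{equation}\label{lin}
a|d_xu|_x+\lambda(x)u(x)\leqslant b+c\qquad\text{almost everywhere.}
\end{equation}
By continuity, $\lambda u\leqslant b+c$ everywhere. At a zero of $\lambda$ this gives $b+c\geqslant0$. At $x_1$ and $x_2$ it gives
\[
u(x_1)\leqslant R,\qquad u(x_2)\geqslant-R,\qquad\text{where }
R:=\frac{b+c}{\min\{\lambda(x_1),-\lambda(x_2)\}}\geqslant0 .
\]
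Since $M$ is connected, $|u|\leqslant R$ at some point.

Put $L:=(b+c+\|\lambda\|_\infty)/a$. By \eqref{lin}, $|d_xu|_x\leqslant L(1+|u|)$ almost everywhere, so $\log(1+|u|)$ is $L$-Lipschitz. Hence, almost everywhere,
\[
|u|+|d_xu|_x\leqslant(1+L)(1+|u|)\leqslant(1+L)(1+R)\,e^{L\operatorname{diam}M}=:B .
\]
Compactness follows from the Arzel\`a--Ascoli theorem and (F2).
\end{proof}

Define the critical value by
\[
c(H):=\inf\{c\in\R:\Sub_c\neq\emptyset\}.
\]
It is finite: $c(H)\geqslant-b$ by Lemma \ref{bound}, and $0\in\Sub_c$ for $c\geqslant\max_Mh(\cdot,0)$.

\begin{lemma}\label{ext}
For $c\geqslant c(H)$, the set $\Sub_c$ is nonempty and has a least element $\ul$ and a greatest element $\ou$. If $c>c(H)$, then $\ul<\ou$ everywhere.
\end{lemma}

\begin{proof}
The sets $\Sub_c$ increase with $c$, and $\Sub_{c(H)}=\bigcap_{n\geqslant1}\Sub_{c(H)+1/n}$ is a nested intersection of nonempty compact sets. Thus $\Sub_c\neq\emptyset$ for all $c\geqslant c(H)$.

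Let $\ul$ minimize $\int_Mu$ over the compact set $\Sub_c$. For $v\in\Sub_c$, Lemma \ref{paste} with $U=M$ gives $\min\{\ul,v\}\in\Sub_c$, which forces $\ul\leqslant v$. In the same way, a maximizer $\ou$ of $\int_Mu$ is the greatest element.

If $c>c(H)$, take $v\in\Sub_{c(H)}$ and $\delta:=(c-c(H))/\|\lambda\|_\infty$. Both $v$ and $v+\delta$ lie in $\Sub_c$, so $\ul\leqslant v<v+\delta\leqslant\ou$.
\end{proof}

\subsection{Two local perturbations}

Fix $c\geqslant c(H)$. One test function will serve both to raise a subsolution and to lower $\ul$.

\begin{lemma}\label{pert}
If $u\in\Sub_c$ is not a solution, then there is a point $y\in M$ with the following two properties.
\begin{enumerate}
\item[(i)] For each $z\neq y$ there is $w\in\Sub_c$ with $w\geqslant u$, $w(y)>u(y)$ and $w(z)=u(z)$.
\item[(ii)] The contact set $\{x\in M:u(x)=\ul(x)\}$ is not equal to $\{y\}$.
\end{enumerate}
\end{lemma}

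\begin{proof}
Since $u$ is not a supersolution, there are $y\in M$ and $\phi\in C^1(M)$ such that\footnote{This is the usual normalization. If $\phi$ touches $u$ from below at $y$ only locally, replace it by $\chi\phi+(1-\chi)\min_Mu-\rho$. Here $0\leqslant\chi\leqslant1$ is a smooth cut-off with small support, equal to $1$ near $y$, and $\rho\geqslant0$ is smooth and vanishes exactly at $y$.}
\[
\phi(y)=u(y),\qquad\phi<u\ \text{ on }M\setminus\{y\},\qquad H(y,d_y\phi,\phi(y))<c .
\]
By continuity, there are an open neighborhood $U$ of $y$ and $\eta>0$ such that $\phi+s$ satisfies \eqref{sub} in $U$ whenever $|s|\leqslant\eta$.

(i) Choose $s\in(0,\eta]$ so small that $\phi+s\leqslant u$ on the compact set $(M\setminus U)\cup\{z\}$. By Lemma \ref{paste}, $w:=\max\{u,\phi+s\}$ has the required properties.

(ii) Suppose that the contact set is $\{y\}$. For $0<\theta<1$ put
\[
w_\theta:=(1-\theta)u+\theta(\phi-\eta).
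\]
Since $H$ is jointly convex in $(p,u)$, the function $w_\theta$ satisfies \eqref{sub} almost everywhere in $U$. On the compact set $M\setminus U$ we have $u>\ul$, and hence $w_\theta\geqslant\ul$ there if $\theta$ is small. For such $\theta$, Lemma \ref{paste} gives $\min\{\ul,w_\theta\}\in\Sub_c$. But
\[
w_\theta(y)=\ul(y)-\theta\eta<\ul(y),
\]
which is impossible because $\ul$ is the least element of $\Sub_c$.
\end{proof}

\subsection{Viscosity solutions as maximal subsolutions}

Consider the subsolutions that touch $\ul$:
\[
\K_c:=\Big\{u\in\Sub_c:\min_M(u-\ul)=0\Big\}.
\]
This set contains $\ul$ and is closed in $\Sub_c$, hence compact. It therefore has a maximal element for the pointwise order, for instance any maximizer of $\int_Mu$ over $\K_c$.

\begin{theorem}\label{two}
For $c\geqslant c(H)$, the function $\ou$ and every maximal element of $\K_c$ are solutions of \eqref{HJ}.
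\end{theorem}

\begin{proof}
If $\ou$ were not a solution, Lemma \ref{pert}(i) would give an element of $\Sub_c$ exceeding $\ou$ at some point, which is impossible.

Let $u$ be maximal in $\K_c$. Suppose that it is not a solution, and take $y$ from Lemma \ref{pert}. The contact set of $u$ is nonempty, so by (ii) it contains a point $z\neq y$. The function $w$ given by (i) satisfies $w(z)=u(z)=\ul(z)$, and so $w\in\K_c$. Since $w\geqslant u$ and $w(y)>u(y)$, this contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $c<c(H)$ there is no subsolution, and for $c\geqslant c(H)$ the function $\ou$ is a solution. So $c(H)$ is the least admissible value, which determines it uniquely. If $c>c(H)$, then $\ou\notin\K_c$ by Lemma \ref{ext}, and a maximal element of $\K_c$ is a second solution. Every solution lies in $\Sub_c$, so part 2 follows from Lemma \ref{bound}.
\end{proof}

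\section{An example and concluding remarks}

A maximal element of $\K_c$ may touch $\ul$ at a single point. At that point Perron's upward perturbation would destroy the contact, which is why Lemma \ref{pert}(ii) is needed. This already happens for the equation studied in \cite[Section 3]{JYZ}, where the solution $\sin x$ below is recorded.

\begin{example}
On $\R/2\pi\mathbb{Z}$, consider
\[
|u'|^2+u\sin x=1 .
\]
The constants $\pm1$ are subsolutions, so $\ul\leqslant-1$ and $\ou\geqslant1$. Every subsolution satisfies $u\sin x\leqslant1$, whence $\ul(-\frac\pi2)=-1$. Thus the classical solution $\sin x$ belongs to $\K_1$, and it touches $\ul$ only at $-\frac\pi2$.

To see that it is maximal in $\K_1$, let $\sin x+g\in\K_1$ with $g\geqslant0$. Contact with $\ul$ forces $g(-\frac\pi2)=0$, and \eqref{sub} gives $2g'\cos x+g\sin x\leqslant0$ almost everywhere. So $g/\sqrt{\cos x}$ is nonincreasing on $(-\frac\pi2,\frac\pi2)$. It tends to $0$ at $-\frac\pi2$ because $g$ is Lipschitz. Hence $g=0$ on this interval, and the symmetry $x\mapsto\pi-x$ gives $g=0$ on the other half of the circle.
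\end{example}

\begin{remark}
The Hamiltonian $H(x,-p,-u)$ also satisfies (A1)--(A3), and its greatest subsolution is $-\ul$. By Theorem \ref{two}, $-\ul$ solves the corresponding equation. In the terminology of \cite{NW}, this says that $\ul$ is the minimal forward weak KAM solution. The proof of Theorem \ref{main} does not use this fact.
\end{remark}

\begin{remark}
Once the subsolutions are known to be bounded, the affine dependence on $u$ is inessential. Let $H$ be continuous, convex and coercive in $p$, and $\Lambda$-Lipschitz in $u$ for some $\Lambda>0$. Suppose that $\Sub_c$ is bounded in $C(M)$ and that $\Sub_{c'}\neq\emptyset$ for some $c'<c$. Then \eqref{HJ} has at least two solutions.

Indeed, $\Sub_c$ is compact by coercivity, and the proof of Lemma \ref{ext} gives $\ul<\ou$ with $\delta=(c-c')/\Lambda$. The only other change is in Lemma \ref{pert}(ii). Take $U$ and $\eta$ so small that, in addition, $H(x,d_x\phi,u)+\Lambda|\phi-\eta-u|\leqslant c$ in $U$. Convexity in $p$ alone then gives, almost everywhere in $U$,
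\[
H(x,d_xw_\theta,w_\theta)\leqslant(1-\theta)H(x,d_xu,u)+\theta\big(H(x,d_x\phi,u)+\Lambda|\phi-\eta-u|\big)\leqslant c .
\]
\end{remark}

\end{document}
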